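# The sharp Gaussian constant in the Hoeffding–Azuma–McDiarmid inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinelis proved that the tail of a supermartingale with increments of bounded range is at most $5.699\ldots$ times the corresponding Gaussian tail. We find the best constant. It equals $3.7724\ldots$ and is attained by a sum of two independent biased Bernoulli variables. We also characterize the $C^2$ test functions for which the underlying moment comparison holds.

## 1. Results

Let $Z$ be standard normal, with density $\varphi$, distribution function $\Phi$ and tail $\Psi=1-\Phi$. Let $(S_k)_{k\le n}$ be a supermartingale with $S_0\le0$ and

$$C_{i-1}\le S_i-S_{i-1}\le D_{i-1},\qquad D_{i-1}-C_{i-1}\le 2s_i. \tag{1}$$

Here $C_{i-1},D_{i-1}$ are measurable at time $i-1$, and the $s_i>0$ are constants. Put $s=(\sum s_i^2)^{1/2}$.

**Previous results.** Hoeffding's method [6] gives $P(S_n\ge x)\le e^{-x^2/2s^2}$ for $x\ge0$. For martingales, Bentkus [1] obtained $P(S_n\ge x)\le c\,\Psi(x/s)$ with $c=435$. Pinelis [7] proved

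$$E(S_n-t)_+^5\le E(sZ-t)_+^5\qquad(t\in\mathbb R) \tag{2}$$

and deduced $c=5!(e/5)^5=5.699\ldots$. To my knowledge this is the best constant known under (1).

Smaller constants are known for narrower classes. For weighted Rademacher sums, Bentkus and Dzindzalieta [2] found the sharp constant $3.178\ldots$, following [3, 1, 8]. Under the symmetric condition $\|S_i-S_{i-1}\|\le s_i$, the two-sided bound holds with $2e^3/9=4.46\ldots$, even for vector martingales [5].

**Theorem 1.** *Under (1), for all real $x$,*

$$P\Big(\max_{k\le n}S_k\ge x\Big)\le c_*\Psi(x/s),\qquad c_*=\max_{0\le p\le1}\frac{p^2}{\Psi(\sqrt8\,(1-p))}=3.7724\ldots$$

*The constant is best possible, even for $P(S_n\ge x)$ with i.i.d. increments.*

Equality holds for $S_2=\sqrt2(B_1+B_2-2p)$ and $x=\sqrt8(1-p)$, where the $B_i$ are independent Bernoulli($p$) variables and $p\approx0.3003$ is the maximizer.

Applying Theorem 1 to a Doob martingale gives the sharp Gaussian form of McDiarmid's inequality. If $Y$ is a function of independent variables, and changing the $i$th variable changes $Y$ by at most $d_i$, then
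$$P(Y-EY\ge x)\le c_*\Psi\Big(2x\big/\sqrt{\textstyle\sum d_i^2}\Big).$$

The second result identifies the exact scope of (2).

**Theorem 2.** *Let $f\in C^2(\mathbb R)$, with $f''$ of at most exponential growth. The following are equivalent.*

1. *$Ef(y+S_n)\le Ef(y+sZ)$ for all $y$ and all martingales satisfying (1) with $S_0=0$.*
2. *$f''\ge0$ and $(f'')^{1/3}$ is convex.*

**Method.** For $x/s\ge\sqrt6$ we use induction on $n$, following the idea of Bobkov, Götze and Houdré [3]. The remaining range requires an argument that uses the non-randomness of the $s_i$, because Theorem 1 fails for predictable $s_i$ with $\sum s_i^2\le1$. Indeed, in the extremal example one could then answer $B_1=0$ with many small steps and still reach $x$ with positive probability.

We therefore extract two quantitative gains from the end of the sequence $(s_i)$ and apply (2) only to its beginning. Inequality (2) is the only non-classical input. All decimals below come from elementary functions and $\Phi$ at specified points.

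## 2. Notation and constants

Put $\kappa=\sqrt{\pi/2}$ and $R_k(u)=E(u+Z)_+^k$. Then $R_0=\Phi$, $R_1=u\Phi+\varphi$, and for $k\ge1$,
$$R_{k+1}=uR_k+kR_{k-1},\qquad R_k'=kR_{k-1}.$$

The function $(\sqrt8-x)\varphi(x)/\Psi(x)-2$ changes sign between $1.979$ and $1.9791$. Let $x_*\approx1.97905$ be a zero there, and put $p_*=1-x_*/\sqrt8$. In the proof we *define* $c_*=p_*^2/\Psi(x_*)\approx3.77241$. Once the inequality is proved, the Bernoulli example shows that this is the maximum in Theorem 1.

For $x\ge0$ let $\ell(x)=-\ln(c_*\Psi(x))$. The slope $d(x^2)/d\ell=2x\Psi(x)/\varphi(x)$ is increasing, so $x^2$ is a convex function of $\ell$. The slopes at $1.5$, $x_*$ and $\sqrt6$ are
$$\beta_0\approx1.54745,\qquad \beta_*=8p_*(1-p_*)\approx1.68096,\qquad 1.764\ldots$$
Also $\ell(1.5)\approx1.37823$, $\ell(2.32)\approx3.26056$ and $\ell(\sqrt6)\approx3.61252$. Set
$$\gamma_*=\beta_*\ln(1/p_*)-4(1-p_*)^2\approx0.06383,$$
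$$Q_*(x)=x^2-\beta_*\ell(x)+2\gamma_*,\qquad Q_1(x)=x^2-1.82\,\ell(x)+0.38 .$$
These values and the tangent lines at $1.5$ and $x_*$ give

$$x^2\ge\beta_0\ell(x)+0.117; \tag{3}$$
$$Q_*\ge0,\quad\text{and}\quad Q_*(x)>0.028\ \text{ for }x\ge2.32; \tag{4}$$
$$Q_1>-0.195\ \text{ on }[0,\sqrt6],\qquad Q_1>-0.172\ \text{ on }[0,2.32]. \tag{5}$$

For $0<\beta<2$ and $D>0$, define
$$\gamma_\beta(D)=D^2-4D+\beta+\beta\ln(4D/\beta).$$
Its only critical points are a local maximum at $1-\sqrt{1-\beta/2}$ and a local minimum at $1+\sqrt{1-\beta/2}$. Evaluating at the latter and at $0.475$ gives, for $D\ge0.475$,

$$\gamma_{\beta_0}(D)\ge-0.106,\qquad\gamma_{\beta_*}(D)\ge\gamma_*,\qquad\gamma_{1.82}(D)\ge0.2206. \tag{6}$$

## 3. The extremal function

Let $G_vf(y)=Ef(y+vZ)$. Let $T_bf(y)=\sup Ef(y-Y)$, the supremum being over centered $Y$ taking at most two values, at distance at most $2b$. Both operators are monotone, and $T_bG_vf\le G_vT_bf$. Write $k_D(y)=(1-y/(2D))_+$.

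**Lemma 1.** *We have $T_bk_D(y)\le(2D+2b-y)_+^2/(16Db)$. For convex $f$, $T_bf\le G_{\kappa b}f$.*

*Proof.* With $p=P(m+Y>0)$,
$$E(m+Y)_+\le pm+2bp(1-p)\le(m+2b)_+^2/(8b).$$
This gives the first claim.

The second is a classical convex-order comparison. By scaling and symmetry it suffices to show that $d(t)=E(\kappa Z-t)_+-(2-t)^2/8\ge0$ on $[0,2]$. This holds because $d(0)=d'(0)=0$, $d(2)>0$, and $d''=e^{-t^2/\pi}/\pi-1/4$ changes sign once, from $+$ to $-$. ∎

For a finite sequence $a$ of positive numbers, let $|a|$ be its Euclidean norm. Define $V_a(y)=1$ for $y\le0$, and $V_\emptyset(y)=0$ for $y>0$. Recursively, for $y\ge0$, let $V_{(b,a)}(y)$ be the supremum at $y$ of the secant lines of $V_a$ over intervals $[y_1,y_2]\subset[0,\infty)$ of length at most $2b$. (A related extremal function is studied in [4].)

By induction, $V_a$ is convex on $[0,\infty)$, takes values in $[0,1]$, and is nonincreasing. By convexity the supremum may be restricted to intervals that contain $y$ and have length exactly $2b$. In particular $V_a\le V_{(b,a)}\le T_bV_a$.

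**Lemma 2.**

(a) *Under (1), $P(\max_kS_k\ge x)\le V_{(s_1,\dots,s_n)}(x)$.*

(b) *$V_a(y)\le|a|^2/(|a|^2+y^2)$ for $y>0$.*

(c) *$V_a(y+d)\le V_a(y)V_a(d)$ for $y,d\ge0$.*

*Proof.* (a) Centering the increments only increases $S_k$, so assume that $S$ is a martingale with $S_0=0$. Stop it on reaching $[x,\infty)$. Before stopping, $x-S_k$ lies in a predictable interval $J$ of length $2s_k$ containing $x-S_{k-1}>0$. The secant of $V_{(s_{k+1},\dots,s_n)}$ over $J\cap[0,\infty)$ is nonincreasing, so it majorizes that function on all of $J$. Hence $V_{(s_{k+1},\dots,s_n)}(x-S_k)$ is a supermartingale, and (a) follows.

(b) This is Cantelli's argument. Start from $V_\emptyset(y)\le(1-y/t)^2$. Each $T_b$ adds at most $b^2/t^2$. Take $t=y+|a|^2/y$.

(c) Use induction, the empty sequence being trivial. Let $y>0$ and $\varepsilon=V_{(b,a)}(d)\ge V_a(d)$. Let $L$ be an admissible secant of $V_a$ over $[y_1,y_2]\ni y+d$, and put $y_1'=\max(y_1,d)$.

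At both $u=y_1'$ and $u=y_2$ we have $L(u)\le\varepsilon V_a(u-d)$. This is the induction hypothesis, except when $u=d>y_1$, where it reads $L(d)\le\varepsilon$. So $L(y+d)$ is at most $\varepsilon$ times the value at $y$ of the secant over $[y_1'-d,y_2-d]$. That value is at most $V_{(b,a)}(y)$. ∎

The next two lemmas bound $V$ by a Gaussian smoothing of $k_D$. The first moves a large step past all later steps at a small cost.

**Lemma 3.** *If $V_a(2b)\le\varepsilon<1$ and $D=b/(1-\varepsilon)$, then $V_{(b,a)}\le G_{\kappa|a|}k_D$.*

*Proof.* For $y\le0$ use $G_vk_D\ge k_D\ge1$. For $y=y_1+2bq$ with $y_1\ge0$ and $0\le q\le1$, Lemma 2(c) gives
$$(1-q)V_a(y_1)+qV_a(y_1+2b)\le(1-q(1-\varepsilon))V_a(y_1)=k_D(2bq)V_a(y_1).$$
Now $k_D(2bq)V_\emptyset(z)\le k_D(2bq+z)$ for all $z$. Applying the operators $T_{a_i}$ and Lemma 1, we obtain $k_D(2bq)V_a(y_1)\le G_{\kappa|a|}k_D(y)$. ∎

**Lemma 4.** *If $V_a(y)\le c_*\Psi(y/|a|)$ for all $y\ge0$, then $V_a\le G_{0.63|a|}k_{|a|}+10^{-4}$.*

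*Proof.* Take $|a|=1$ and put $g(y)=G_{0.63}k_1(y)=0.315R_1((2-y)/0.63)$.

By convexity and Lemma 2(b), $V_a\le k_1\le g$ on $(-\infty,1]$. On $[1,1.5]$, convexity and $c_*\Psi(1.5)<0.2521$ give $V_a\le k_1+0.0021$, whereas $g-k_1\ge0.315R_1(-1.6)>0.007$.

On $[1.5,\infty)$ let $\Delta=g-c_*\Psi$. Then
$$\Delta''(y)=\varphi((y-2)/0.63)/1.26-c_*y\varphi(y).$$
The logarithm of the ratio of these two terms is strictly concave. So $\Delta''$ has at most two zeros, and so does $\Delta'$, because $\Delta'(\infty)=0$. We have
$$\Delta(1.5)>0,\quad\Delta'(1.5)>0,\quad\Delta'(3.7)<0<\Delta'(3.8)<4\cdot10^{-5},\quad\Delta(3.8)>-8\cdot10^{-5}.$$
Thus the minimum of $\Delta$ lies in $[3.7,3.8]$. There $\Delta''>0$, since this holds at both endpoints. The tangent at $3.8$ now gives $\Delta>-10^{-4}$. ∎

## 4. The induction step for large $x$

**Lemma 5.** *Let $x\ge\sqrt6$, $0<a<1$ and $b=\sqrt{1-a^2}$. Let $Y=\delta\pm1$ with probabilities $(1\mp\delta)/2$, where $|\delta|\le1$. Then $E\Psi((x-aY)/b)\le\Psi(x)$.*

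*Proof.* The left side extends continuously to $(a,\delta)\in[0,1]\times[-1,1]$ and is at most $\Psi(x)$ on the boundary. It suffices to exclude interior critical points. Suppose that $(a,\delta)$ is one, and put
$$v=ax,\quad\varepsilon=v-\delta,\quad\lambda=\frac{a^2}{b^2},\quad\theta=\frac{a(x-a\delta)}{b^2}=v+\lambda\varepsilon>0 .$$

Vanishing of the $a$-derivative means $E\big[(Y-v)\varphi((x-aY)/b)\big]=0$, that is,
$$(1-\delta)(1-\varepsilon)e^{2\theta}=(1+\delta)(1+\varepsilon).$$
Hence $|\varepsilon|<1$ and $\theta=\operatorname{artanh}\delta+\operatorname{artanh}\varepsilon$, so

$$\lambda\varepsilon=\sum_{k\ge1}\frac{\delta^{2k+1}+\varepsilon^{2k+1}}{2k+1}. \tag{7}$$

As $\delta+\varepsilon=v>0$, this gives $\varepsilon>0$. Also $v<2$ and $\lambda\le v^2/(6-v^2)$.

Vanishing of the $\delta$-derivative gives
$$\cosh\theta-\delta\sinh\theta=\int_0^1\cosh(\theta t)\,e^{\lambda(1-t^2)/2}\,dt .$$
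Using $e^u\ge1+u$ and writing $\mathcal L(\theta)=\coth\theta-1/\theta$, we get

$$\delta\le\mathcal L(\theta)\,(1-\lambda/\theta^2). \tag{8}$$

We claim that $\varepsilon\ge2\delta$. Suppose instead that $\delta>\varepsilon/2$. Starting from $v<2$, use repeatedly the bounds $\theta<v+v^2/(6-v^2)$ and $v<1+\mathcal L(\theta)$. They give in turn
$$\theta<4,\quad v<1.751,\quad\theta<2.8,\quad v<1.651,\quad\theta<2.5,\quad v<1.62 .$$
In particular $2\lambda<v$ and $\theta^2<7$.

Lambert's continued fraction $\mathcal L(\theta)=\theta/(3+\theta^2/(5+\theta^2/(7+\cdots)))$ then gives $\mathcal L(\theta)\le\theta/(3+\theta^2/6)$. From (8) and $\varepsilon-1/\theta\le\varepsilon^2\theta/4$,
$$2\delta-\varepsilon\le\lambda\Big(\varepsilon-\frac1\theta\Big)-\frac{\delta\theta^2}6\le\frac{\varepsilon\theta}{12}(3\lambda\varepsilon-\theta)=\frac{\varepsilon\theta}{12}(2\lambda\varepsilon-v)<0 .$$
This contradiction proves the claim.

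It follows that
$$\frac{\delta^3+\varepsilon^3}3-\frac{\varepsilon v^2}6=\frac{v(\varepsilon-\delta)(\varepsilon-2\delta)}6\ge0 .$$
For $k\ge2$,
$$\delta^{2k+1}+\varepsilon^{2k+1}\ge\varepsilon(2v/3)^{2k}>(2k+1)\,\varepsilon\,(v^2/6)^k.$$
The first inequality uses $\varepsilon\ge2v/3$ if $\delta\ge0$. If $\delta<0$, the left side is at least $\varepsilon^{2k}v\ge\varepsilon v^{2k}$.

So the right side of (7) exceeds $\varepsilon v^2/(6-v^2)\ge\lambda\varepsilon$, a contradiction. ∎

## 5. Two lemmas on fifth powers

For real $m$ put
$$\zeta(m)=\frac{4R_3}{R_4}=\frac{R_5}{R_4}-m,\qquad\Lambda(m)=4\ln R_5-5\ln R_4 .$$

**Lemma 6.** *The relations $h(\Lambda(m))=\zeta(m)^2$ and $h(0)=0$ define a convex function on $[0,\infty)$.*

*Let $S$ be the terminal value of a martingale that starts at $0$ and satisfies (1) with $s=\tau$. Let $g=\psi_+^5$ with $\psi$ concave and nonincreasing. Then for each $y$ there is $t\ge0$ such that*
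$$Eg(y-S)\le e^{-t}g\big(y-\tau\sqrt{h(t)}\big).$$

*Proof.* Let $\rho=R_3R_5/R_4^2>1$. Then $\zeta'=4(1-\rho)<0$ and $\Lambda'=20(R_4/R_5)(1-\rho)<0$. Both $\zeta$ and $\Lambda$ tend to $0$ at $+\infty$. Hölder's inequality gives $\Lambda\ge-\ln\Phi$, so $\Lambda\to\infty$ at $-\infty$. Thus $h$ is well defined, and $h'(\Lambda)=8\rho/5$.

Let $\mu=4/\zeta$, which increases with $m$. Let $f_m$ be the density on $(0,\infty)$ proportional to $u^3\varphi(\mu u-m)$. It has mean $1$ and second moment $\rho(m)$. For $m<m'$, $\ln(f_m/f_{m'})$ is a quadratic polynomial, so
$$0\le\int(f_m-f_{m'})\ln\frac{f_m}{f_{m'}}=\frac{\mu(m')^2-\mu(m)^2}2\,\big(\rho(m)-\rho(m')\big).$$
Hence $\rho$ is nonincreasing and $h$ is convex.

For the second claim, let $U=g(y-S)$ and assume $EU>0$. Put $L=U^{4/5}/EU^{4/5}$ and $t=4\ln EL^{5/4}\ge0$. By Jensen's inequality,
$$EU=e^{-t}\big(E[L\,\psi(y-S)]\big)^5\le e^{-t}g(y-E[LS]).$$
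If $t=0$, then $L=1$ and $E[LS]=0$. Otherwise $t=\Lambda(m)$ for some $m$, and Hölder's inequality with (2) gives
$$E[L(S/\tau+m)]\le e^{t/5}R_5(m)^{1/5}=R_5(m)/R_4(m).$$
Thus $E[LS]\le\tau\zeta(m)$. ∎

We need three values of $h$:

| $m$ | $t=\Lambda(m)$ | $h(t)$ | $h(t)-1.82t$ |
|---|---|---|---|
| $1.6$ | $t_1\approx1.22320$ | $2.05231$ | $<-0.173$ |
| $1$ | $t_2\approx1.62258$ | $2.75184$ | $<-0.201$ |
| $-1$ | $t_3\approx4.1513$ | $7.3461$ | $<-0.209$ |

Also $h(t_1)<\beta_*t_1$ and $h(t_2)-\beta_*t_2<0.026$. We deduce that for $0\le x\le\sqrt6$ and $0\le t\le4$,

$$h(t)-\beta_*t\le Q_*(x)\qquad\text{or}\qquad h(t)-1.82t\le Q_1(x). \tag{9}$$

Indeed, by (4), (5) and the convexity of $h$, the first alternative holds on $[0,t_1]$ and the second on $[t_2,4]$. On $[t_1,t_2]$ the first holds if $x\ge2.32$ and the second if $x\le2.32$.

Next define
$$\alpha_1(z)=\sup_u\Big[\ln\Phi(u)+z\frac{\varphi(u)}{\Phi(u)}\Big],\qquad\alpha_2(z)=1-\sqrt{1-z^2}+\ln\frac{1+\sqrt{1-z^2}}2 .$$
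The function $\alpha_2$ is convex in $z^2$ and vanishes at $0$, so $\alpha_2(z)/z^2$ increases.

The function $\alpha_1$ is convex, with $\alpha_1(0)=0$. Since $R_1$ is log-concave, the supremum is attained where $z=\Phi(u)/R_1(u)$, and it equals $\ln\Phi(u)+\varphi(u)/R_1(u)$ there. Taking $u=1.5,\ 1,\ 0.25$ gives
$$(z,\alpha_1)\approx(0.61021,\,0.01555),\quad(0.77664,\,0.05061),\quad(1.11627,\,0.20795).$$
By convexity,

$$\alpha_1(z)\le0.0652z\qquad(0\le z\le0.776), \tag{10}$$
$$\alpha_1(z)\le\max\{0.0156,\ 0.211z-0.113,\ 0.464z-0.309\}\qquad(0\le z\le1.116). \tag{11}$$

**Lemma 7.** *Let $k=1$ and $0<z\le1.116$, or $k=2$ and $0<z\le0.857$. There is an increasing affine function $\psi$ such that, for all $u$,*
$$R_k(u)-e_k\le\psi(u)_+^5\le\Big(\frac k{ez}\Big)^ke^{\alpha_k(z)+zu},$$
*where $e_1=0.00009$ and $e_2=0.00021$.*

*Proof.* Put $u_1=0.25$ and $u_2=1.8$. We first check that $R_k^{1/5}$ is concave on $[u_k,\infty)$, that is, $5R_kR_k''\le4R_k'^2$.

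For $k=2$ this follows from $10(u^2+1)\le16u^2$. For $k=1$ it reads $H^2+uH\le0.8$, where $H=\varphi/\Phi$ is decreasing. The left side is at most $0.646\cdot1.146$ on $[0.25,0.5]$, and at most $0.51^2+0.242/0.69$ beyond.

Let $\psi_k$ be the tangent to $R_k^{1/5}$ at $u_k$, and let $d=R_k-(\psi_k)_+^5$. At $m_1=-3.4$ and $m_2=-3$,
$$R_1(m_1)<e_1<0.00011<\psi_1(m_1)^5,\qquad R_2(m_2)<e_2<0.0007<\psi_2(m_2)^5.$$
So $d(m_k)<0$, and $d$ has a zero below $m_k$ and a double zero at $u_k$.

Suppose that $d$ also vanished in $(m_k,u_k)$. Since $d$ and its derivatives vanish at $-\infty$, Rolle's theorem would give four zeros of $d^{(k+1)}$. This derivative has the form $k!\,\varphi(u)-C(u+c)_+^{4-k}$. It has at most three zeros, because $u^2/2+(4-k)\ln(u+c)$ has at most two critical points. Hence $d\le0$ on $[m_k,u_k]$.

The ratio $R_k'/R_k$ equals $1.1162\ldots$ at $u_1$ and $0.8578\ldots$ at $u_2$, and it tends to $0$ at infinity. Choose $v\ge u_k$ where it equals $z$, and let $\psi$ be the tangent to $R_k^{1/5}$ at $v$. By concavity, $\psi^5\ge R_k$ on $[u_k,\infty)$ and $\psi\ge\psi_k$ on $(-\infty,u_k]$. Below $m_k$ we have $R_k<e_k$. This proves the left inequality.

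Finally,
$$\psi(u)_+^5=R_k(v)\big(1+z(u-v)/5\big)_+^5\le R_k(v)e^{-zv}e^{zu}.$$
For $k=1$, $R_1(v)e^{-zv}=e^{\alpha_1(z)}/(ez)$. For $k=2$,
$$R_2(v)e^{-zv}\le\max_{u\ge1}(u^2+1)e^{-zu}=\big(2/(ez)\big)^2e^{\alpha_2(z)}. \qquad∎$$

## 6. Proof of Theorem 1

The theorem is trivial for $x\le0$. By Lemma 2(a), it suffices to prove
$$V_a(x|a|)\le c_*\Psi(x)\qquad(x\ge0)$$
for every nonempty $a$. We use induction on the length of $a$.

For $x\le1.2$, the tangent to $c_*\Psi$ at $1.2$ exceeds $1$ at $0$ and exceeds $1/2.44$ at $1.2$. The claim follows from Lemma 2(b) and the convexity of $V_a$ and $\Psi$.

For $x\ge\sqrt6$ the left side is zero if $a$ has length one. Otherwise the claim follows from the induction hypothesis and Lemma 5.

Now let $1.2<x<\sqrt6$. **Rescale so that $|a|=x$.** Writing $\ell=\ell(x)$, we must show that $V_a(x^2)\le e^{-\ell}$.

### Step 1: the first gain

Let $(b,a')$ be the shortest terminal segment of $a$ with norm $\sigma_0\ge0.5$. Then $r=|a'|<0.5$. We choose $D\ge0.5$, $w_0$ and $\eta_0$ so that
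$$V_{(b,a')}\le G_{\kappa w_0}k_D+\eta_0,$$
and we put
$$\delta=D^2+w_0^2-\sigma_0^2,\qquad g_1(\beta)=\gamma_\beta(D)-\delta-70\eta_0 .$$

* **$\sigma_0\le0.7$.** The segment is shorter than $a$, so Lemma 4 applies. Take $D=\sigma_0$, $w_0=0.63D/\kappa$ and $\eta_0=10^{-4}$. Then $\delta\le0.253D^2$.

* **$\sigma_0>0.7$ and $b\le0.63$.** Then $b>0.489$, and by induction $V_{a'}(2b)\le c_*\Psi(4b)<0.1$. By Lemma 3, take $D=b/0.9$, $w_0=r$ and $\eta_0=0$. Then $\delta=0.19D^2$.

* **$\sigma_0>0.7$ and $b>0.63$.** Put $u=2b/r>2.52$. Apply Lemma 3 with $\varepsilon=c_*\Psi(u)<0.0222$, taking $\varepsilon=0$ if $r=0$. Again $w_0=r$ and $\eta_0=0$. Now $\delta\le2.1\varepsilon b^2\le2r^2u^2\Psi(u)$, and $u^2\Psi(u)$ decreases for $u\ge\sqrt2$. Hence $\delta\le0.019$. If $b\ge1$, then $u>4$ and $\delta\le0.0011r^2$.

Call $b<1$ **Case A** and $b\ge1$ **Case B**.

In the first two situations $D\in[0.5,0.7]$, where $\gamma_\beta(D)-0.253D^2$ is concave for $\beta\in\{\beta_*,1.82\}$. Its endpoint values are at least $0.104$ for $\beta=\beta_*$, and they are $0.178\ldots$ and $0.17005\ldots$ for $\beta=1.82$. In the third situation with $b<1$, we have $D\le1.01$ and $\gamma_{\beta_*}(D)\ge\gamma_{\beta_*}(1.01)>0.134$. Together with (6), this gives:

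| | $g_1(\beta_*)\ge$ | $g_1(1.82)\ge$ |
|---|---|---|
| A | $0.09$ | $0.163$ |
| B | $\gamma_*-0.0011w_0^2$ | $0.22$ |

In every case $w_0<0.5$, and in Case B we have $D\ge1$.

### Step 2: extending the segment

Let $\omega=0.57$ in Case A and $\omega=0.44$ in Case B. Start with $w=w_0$. While $w<\omega$ and the next entry $b'$ to the left is at most $0.475$, add it to the segment and replace $w^2$ by $w^2+b'^2$.

By Lemma 1, the bound $V\le G_{\kappa w}k_D+\eta_0$ persists for the growing segment, whose squared norm is $D^2+w^2-\delta$. There are three outcomes.

* **(i)** The threshold is reached. Then $\omega\le w\le\sqrt{0.57^2+0.475^2}<0.742$.
* **(ii)** $w<\omega$ and the next entry is $b'>0.475$. We add this entry too, leaving $w$ unchanged.
* **(iii)** $w<\omega$ and $a$ is exhausted.

Write $v=\kappa w$ and, for a given $\beta$, $z=2v/\beta$. We shall use

$$G_vk_D(y)=\frac v{2D}R_1\Big(\frac{2D-y}v\Big),\qquad\frac\beta{4De}\,e^{4D/\beta}=e^{(D^2-\gamma_\beta(D))/\beta}. \tag{12}$$

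Outcome (iii) cannot occur in Case A, where it would give $x^2<1+0.57^2<1.44$. In Case B take $\beta=\beta_0$, so that $z<0.72$. The definition of $\alpha_1$ gives
$$R_1(u)=\Phi(u)\big(u+\varphi(u)/\Phi(u)\big)\le e^{\alpha_1(z)+zu}/(ez).$$
By (12), with a limit if $w=0$,
$$\beta_0\ln V_a(x^2)\le-x^2-\big[\gamma_{\beta_0}(D)-\delta+w^2-\beta_0\alpha_1(z)\big].$$
By (6) and (10), the bracket is at least $-0.106-0.0003+w^2-0.164w>-0.114$. So (3) gives $V_a(x^2)\le e^{-\ell}$, which settles (iii).

### Step 3: the second gain

In outcomes (i) and (ii), let $\bar a$ be the final segment and $\sigma=|\bar a|$. For each $\beta\in\{\beta_*,1.82\}$ we find a decreasing affine function $\psi_\beta$ with

$$V_{\bar a}(y)-\eta\le\psi_\beta(y)_+^5\le\exp\frac{\sigma^2-2y-g_1(\beta)-g_2(\beta)-70\eta}\beta . \tag{13}$$

Here $\eta=\eta_0+\eta_1\le0.0002$ does not depend on $\beta$, and $\eta_1$ and $g_2$ are as follows.

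**Outcome (i).** We have $z<1.11$. Lemma 7 with $k=1$ and (12) give (13) with
$$\eta_1=\frac{e_1v}{2D},\qquad g_2(\beta)=w^2-\beta\alpha_1(z)-70\eta_1 .$$
Here $70\eta_1\le0.003/D$. By (11),
$$w^2-\beta\alpha_1(z)\ge\min\{w^2-0.0156\beta,\ \ w^2-0.529w+0.113\beta,\ \ 0.309\beta-0.339\}.$$
The right side is smallest at $w=\omega$.

**Outcome (ii).** By Lemma 1 and $T_{b'}G_v\le G_vT_{b'}$,
$$V_{\bar a}(y)\le\frac{v^2}{16Db'}R_2\Big(\frac{2D+2b'-y}v\Big)+\eta_0 .$$
We have $z<0.851$, so Lemma 7 with $k=2$ gives (13) with
$$\eta_1=\frac{e_2v^2}{16Db'},\qquad g_2(\beta)=\gamma_\beta(b')+w^2-\beta\alpha_2(z)-70\eta_1 .$$
If $w=0$, use instead $M_+^2\le\beta^2\big(1+\frac{2(M-\beta)}{5\beta}\big)_+^5\le\beta^2e^{2M/\beta-2}$ with $M=2D+2b'-y$.

Here $70\eta_1\le0.0031w^2/D$, and (6) bounds $\gamma_\beta(b')$. The ratio $\beta\alpha_2(z)/w^2$ increases in $w$ and decreases in $\beta$. At $(w,\beta)=(0.44,1.68)$, $(0.57,1.68)$ and $(0.57,1.82)$ it is less than $0.9946$, $1.053$ and $0.95$ respectively.

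These estimates give:

| | $g_2(\beta_*)\ge$ | $g_2(1.82)\ge$ |
|---|---|---|
| A (i) | $0.14$ | $0.217$ |
| A (ii) | $\gamma_*-0.02$ | $0.22$ |
| B (i) | $0.14$ | $0.162$ |
| B (ii) | $\gamma_*+0.002w^2$ | $0.22$ |

Add the bounds from Step 1, using $w\ge w_0$ and $\gamma_*<0.064$. In all four cases,

$$g_1(\beta_*)+g_2(\beta_*)\ge2\gamma_*,\qquad g_1(1.82)+g_2(1.82)\ge0.38. \tag{14}$$

### Step 4: the beginning of the sequence

Suppose that $V_a(x^2)>e^{-\ell}$. Put $g=\min(1,\psi_{\beta_*},\psi_{1.82})_+^5$, so that $V_{\bar a}\le g+\eta$.

The entries preceding $\bar a$ have norm $\tau$, where $\tau^2=x^2-\sigma^2$. Choose nearly optimal two-point laws in the recursion for $V_a$ over these entries. This produces a finite martingale satisfying (1) with $s=\tau$, whose terminal value $S$ satisfies
$$Eg(x^2-S)>e^{-\ell}-\eta\ge e^{-\ell-38\eta}.$$
The last inequality uses $e^\ell<37.1$ and $\eta\le0.0002$.

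By Lemma 6 there is $t\ge0$ with
$$e^{-\ell-38\eta}<e^{-t}g\big(x^2-\tau\sqrt{h(t)}\big).$$
If $\tau=0$, take $S=0$ and $t=0$. Since $g\le1$, we have $t<4$.

Now use (13), together with $2\tau\sqrt{h(t)}\le\tau^2+h(t)$ and $38\beta\le70$. For both values of $\beta$,
$$h(t)-\beta t>x^2-\beta\ell+g_1(\beta)+g_2(\beta).$$
By (14), this contradicts (9). The induction is complete, and Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

**Sufficiency.** By Minkowski's inequality in $L^3$, condition 2 is preserved by $G_v$. It is also translation invariant. By successive conditioning, it suffices to prove $Ef(Y)\le Ef(bZ)$ for a centered $Y$ with values in an interval $J$ of length $2b$. As $f$ is convex, we may assume that $Y$ is supported on the endpoints of $J$. Then
$$Ef(bZ)-Ef(Y)=\int f''K,\qquad K(t)=E(bZ-t)_+-E(Y-t)_+ .$$

The function $K$ is positive outside the interior of $J$ and convex on $J$. If $K\ge0$ we are done. Otherwise $\{K<0\}$ is an interval. Let $L$ be the affine function agreeing with $(f'')^{1/3}$ at its endpoints. Convexity gives $(f''-L_+^3)K\ge0$ everywhere.

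Finally, $\int L_+^3K\ge0$. For nonconstant $L$ this is (2), applied to $Y$ or $-Y$. For constant $L$ it follows from $EY^2\le b^2$.

**Necessity.** Taking $S_n=0$ and $s\to0$ gives $f''\ge0$. Condition 1 is preserved by mollification and by adding $\varepsilon y^2$, and condition 2 passes to the limit. So assume that $f$ is smooth and $f''>0$.

Fix real $t$, and let $Y=b(tb\pm1)$ with probabilities $(1\mp tb)/2$. As $b\to0$,
$$Ef(y+Y)-Ef(y+bZ)=b^4\Big(-\frac{t^2}2f''(y)+\frac t3f'''(y)-\frac1{12}f''''(y)\Big)+o(b^4).$$
The bracket must be nonpositive for every $t$. Hence $2(f''')^2\le3f''f''''$, which says that $(f'')^{1/3}$ is convex. ∎
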